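\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\L{\mathcal{L}}
\def\R{\mathcal{R}}
\def\Tsf{\mathsf{T}}
\def\Jsf{\mathsf{J}}
\def\Box{\operatorname{Box}}
\def\Cat{\operatorname{Cat}}
\def\Asc{\operatorname{Asc}}
\def\sltwo{\mathfrak{sl}_2}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\newcommand{\sqbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Words, Lattice Points and Johnson Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Johnson statistic is a periodic function on the root lattice of type $A_{a-1}$ whose generating functions over the dilated alcoves are the rational $q$-Catalan numbers. Armstrong used a computer to show that such statistics exist for $a\leq 20$, and he proved several formulas for them, including a $q$-analogue of Brion's theorem. We give a short existence proof that needs no computer and works for every $a$. The idea is to turn lattice points into words, sort the words by ascent set, and apply $\sltwo$ to one class at a time. We also obtain Armstrong's formulas from a single observation about tilings. It follows that $\Cat(a,b)_q$ grows coefficientwise as $b$ runs through the positive integers coprime to $a$.
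\end{abstract}

\tableofcontents

\section{Introduction}

Let $a\geq 2$ and put $N=a-1$. For $b\geq 1$ coprime to $a$, the {\em rational $q$-Catalan number} is
\begin{equation*}
\Cat(a,b)_q=\frac{1}{[a]_q}\sqbinom{N+b}{N}_q,\qquad\text{where } [a]_q=1+q+\cdots+q^{a-1}.
\end{equation*}
Haiman \cite{haiman} proved that this is a polynomial with non-negative coefficients. Building on work of Johnson \cite{johnson}, Armstrong \cite{armstrong} asked for one statistic on lattice points that produces these polynomials for all $b$ at once.

Here is the setting. For $\x$ in the weight lattice $\L=\ZZ^N$, write
\begin{equation*}
|\x|=x_1+\cdots+x_N,\qquad \Tsf(\x)=x_1+2x_2+\cdots+Nx_N.
\end{equation*}
The function $\Tsf$ is the {\em tilted height}, and the {\em root lattice} $\R$ consists of the points whose tilted height is divisible by $a$. We identify each polytope with its set of lattice points, so that the dilated alcove and the fundamental box are
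\begin{equation*}
b\Delta=\{\x\in\NN^N:|\x|\leq b\},\qquad \Box=\{0,1,\ldots,a-1\}^N.
\end{equation*}
Given a finite set $X\subseteq\L$ and a function $\Jsf:\R\to\ZZ$, let
\begin{equation*}
(X)_q=\sum_{\x\in X}q^{\Tsf(\x)},\qquad (X)_\Jsf=\sum_{\x\in\R\cap X}q^{\Jsf(\x)}.
\end{equation*}
Following \cite{armstrong}, we call $\Jsf$ a {\em Johnson statistic} when it has these two properties:
\begin{itemize}
\item (Periodic) $\Jsf(\x+a\y)=\Jsf(\x)+a\Tsf(\y)$ for all $\x\in\R$ and $\y\in\L$.
\item (Catalan) $(b\Delta)_\Jsf=\Cat(a,b)_q$ for all $b\geq 1$ coprime to $a$.
\end{itemize}

The main result of \cite{armstrong} has two halves. The first says that Johnson statistics exist for $a\leq 20$. It is proved by reducing the question to the positivity of certain polynomials, the {\em $q$-Catalan germs}, and then computing these by machine. We know of no other proof. Our argument makes no use of the size of $a$, so it also settles Conjecture 7.2 of that paper.

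\begin{theorem}\label{thm:main}
A Johnson statistic exists for every $a\geq 2$.
\end{theorem}

The second half consists of three formulas that hold for any Johnson statistic \cite[Theorems 7.3, 7.5 and 7.6]{armstrong}. The first two give a conjecture from the arXiv version of \cite{johnson}, and the third is a $q$-analogue of Brion's theorem \cite{brion}. We reprove all three in Theorem \ref{thm:formulas}, without the inclusion-exclusion argument and the $q$-series identity of the original proof.

The proof of Theorem \ref{thm:main} runs as follows. Reducing partial sums modulo $a$ turns the points of $\Box$ into words. This splits each germ into pieces indexed by ascent sets, and the generating function of each piece is divisible by $[a]_q$ (Section \ref{sec:words}). It is also unimodal outside a window of length $a$ (Section \ref{sec:lowering}). These two properties force the quotient to have non-negative coefficients (Section \ref{sec:germs}). Apart from basic facts about $q$-binomial coefficients, the only outside input is the structure of finite-dimensional $\sltwo$-modules.

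Several ingredients have a history. The germs, and the passage from germs to statistics, are Armstrong's. He also speculated \cite[Section 10]{armstrong} that some version of the $\sltwo$ method of Sylvester \cite{sylvester} and Proctor \cite{proctor} might apply. The encoding by residues is the device behind the flag major index; see \cite{ar,bb}. The spaces in Section \ref{sec:lowering} are ribbon Schur modules with an added bound on the first letter, and the maps between them are modeled on the standard exact sequences for such modules \cite{apprv,vandebogert}. Andrews \cite{andrews} and Reiner, Stanton and White \cite[Section 10]{rsw} deduced the positivity of $\Cat(a,b)_q$ from symmetric unimodality. Their method was recently applied to non-coprime parameters in \cite{amz,prellberg}. Our Lemma \ref{lem:division} is their argument with the hypothesis weakened. What appears to be new is that ascent sets cut the germs into pieces to which this weaker form applies.

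\section{Lattice points and words}\label{sec:words}

For an integer $c$ coprime to $a$, let $c'$ be the preceding integer coprime to $a$, and define the {\em slice}
\begin{equation*}
S_c=\{\x\in\Box: c'<|\x|\leq c\}.
\end{equation*}
The $q$-Catalan germs of \cite{armstrong} are the quotients $(S_c)_q/[a]_q$.

A {\em word} is a sequence $w=w_1w_2\cdots$ of letters from $\{0,\ldots,a-1\}$. Its {\em size} is $\|w\|=\sum_j w_j$ and its {\em ascent set} is $\Asc(w)=\{j:w_j<w_{j+1}\}$. To a point $\x\in\Box$ we attach the word of length $N$ with letters
\begin{equation*}
w_j=(x_j+\cdots+x_N)\bmod a.
\end{equation*}
This is a bijection onto the words of length $N$. Indeed, setting $w_{N+1}=0$, we recover $x_j$ as $w_j-w_{j+1}+a$ if $j\in\Asc(w)$ and as $w_j-w_{j+1}$ otherwise. Summing these expressions gives
\begin{equation*}
|\x|=w_1+a\cdot\#\Asc(w),\qquad \Tsf(\x)=\|w\|+a\sum_{j\in\Asc(w)}j.
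\end{equation*}

Now fix $c$ and write $c=am+r$ and $c'=am+r'$ with $0\leq r<a$. Since $am-1$ is coprime to $a$, we have $r'\geq -1$. Thus $\x$ lies in $S_c$ exactly when $w$ has $m$ ascents and $r'<w_1\leq r$. For $I\subseteq\{1,\ldots,N-1\}$ define
\begin{equation*}
W_I=\{w_1\cdots w_N:\Asc(w)=I \text{ and } r'<w_1\leq r\},\qquad f_I(q)=\sum_{w\in W_I}q^{\|w\|}.
\end{equation*}
We have shown that
\begin{equation}\label{eq:split}
(S_c)_q=\sum_{\#I=m}q^{a\sum I}f_I(q),
\end{equation}
where $\sum I$ is the sum of the elements of $I$.

For example, take $a=4$ and $c=5$, so that $m=1$, $r=1$ and $r'=-1$. The point $(1,3,1)\in S_5$ has partial sums $5,4,1$ and word $101\in W_{\{2\}}$. Listing all the words gives $f_{\{1\}}=q[4]_q[4]_q$ and $f_{\{2\}}=q[2]_q[4]_q$. Hence the germ is $q^5[4]_q+q^9[2]_q$, in agreement with \cite[Table 1]{armstrong}. Note that each piece was separately divisible by $[4]_q$. This always happens.

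\begin{proposition}\label{prop:divisible}
Each polynomial $f_I(q)$ is divisible by $[a]_q$ in $\ZZ[q]$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a root of unity of order $d$, where $d>1$ divides $a$. We must show that $f_I(\zeta)=0$.

Let $H(n,s)=\sqbinom{n+s}{n}_q$ be the size generating function for sequences $s\geq w_1\geq\cdots\geq w_n\geq 0$, with $H(n,-1)=0$. For $n,s\geq 1$ we have $H(n,s)=H(s,n)$ and $[s]_qH(n,s)=[n+1]_qH(n+1,s-1)$. Therefore $H(n,s)$ vanishes at $\zeta$ if $d\mid n+1$ and $d\nmid s$, and also if $d\mid s+1$ and $d\nmid n$.

By M\"obius inversion, it suffices to prove that $\sum_{I'\subseteq I}f_{I'}$ vanishes at $\zeta$ for every $I$. Cutting a word after each position in $I$ leaves weakly decreasing segments, of lengths $n_0,\ldots,n_\ell$ say, so this sum equals
\begin{equation*}
\bigl(H(n_0,r)-H(n_0,r')\bigr)\prod_{i=1}^{\ell}H(n_i,a-1).
\end{equation*}
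The product over $i$ vanishes at $\zeta$ unless $d$ divides all of $n_1,\ldots,n_\ell$. In the remaining case $d$ divides $n_0+1=a-(n_1+\cdots+n_\ell)$. Since $r$ and $r'$ are coprime to $a$, both terms of the first factor then vanish.
\end{proof}

\section{A lowering operator}\label{sec:lowering}

We consider finite-dimensional graded $\QQ$-vector spaces $M=\bigoplus_k M_k$ with an operator $D:M_k\to M_{k-1}$, which acts on tensor products by the Leibniz rule. Say that $M$ {\em rises until $\alpha$} if $D:M_k\to M_{k-1}$ is surjective for all $k\leq\alpha$. Say that $M$ {\em falls after $\beta$} if this map is injective for all $k>\beta$. Rising passes to quotients, and falling passes to $D$-stable subspaces. Either property holds for $M$ if it holds for each layer of a $D$-stable filtration.

Say that $M$ is {\em centered at $\gamma$} if $D$ is the lowering operator of an $\sltwo$-action in which $M_k$ has weight $2(k-\gamma)$. A Jordan block occupying the degrees $s,\ldots,t$ is centered at $(s+t)/2$, and centers add under tensor product. Every finite-dimensional $\sltwo$-module is a direct sum of such blocks \cite[Sections 6--7]{humphreys}, so
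\begin{center}
{\em a space centered at $\gamma$ rises until $\gamma$ and falls after $\gamma$.}
\end{center}

Let $V$ have basis $v_0,\ldots,v_{a-1}$, with $\deg v_i=i$, $Dv_i=v_{i-1}$ and $Dv_0=0$. Let $V_{\leq s}$ be the span of $v_0,\ldots,v_s$. The spaces $V$, $V_{\leq s}$ and $V/V_{\leq s}$ are Jordan blocks, centered at
\begin{equation*}
\mu:=(a-1)/2,\qquad s/2,\qquad (s+a)/2,
\end{equation*}
respectively. We consider two kinds of {\em conditions} on words of length $L$, and we match each with a $D$-stable subspace of $V^{\otimes L}$:
\begin{equation*}
\begin{array}{c|l}
\text{condition} & \text{subspace}\\
\hline
w_j\geq w_{j+1} & U_j=\text{tensors symmetric in the factors $j$ and $j+1$}\\
w_1\leq s & F_s=V_{\leq s}\otimes V^{\otimes(L-1)}
\end{array}
\end{equation*}

One basis is adapted to all of these subspaces. Break a word $w$ into its maximal weakly decreasing runs, and let $b_w$ be the sum of $v_{u_1}\otimes\cdots\otimes v_{u_L}$ over the distinct words $u$ obtained by rearranging letters within each run. Since $w$ is lexicographically largest among these $u$, the vectors $b_w$ form a basis, and $\deg b_w=\|w\|$. If $w$ satisfies a condition then $b_w$ lies in the matching subspace. The dimension of that subspace equals the number of words satisfying the condition, so these $b_w$ span it.

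Suppose that a set of words $W$ is defined by {\em requiring} some conditions and {\em forbidding} others. Let $A$ be the intersection of the required subspaces, let $B$ be the sum of the forbidden ones, and put
\begin{equation*}
M(W)=A/(A\cap B).
\end{equation*}
This space has basis $\{b_w:w\in W\}$, and $D$ acts on it by the $W\times W$ block of its matrix in the basis $\{b_w\}$. We will use three rules.
\begin{enumerate}
\item[(R1)] Dropping a required condition gives a space that contains $M(W)$.
\item[(R2)] Dropping a forbidden condition gives a space that maps onto $M(W)$.
\item[(R3)] The subspaces $F_s$ induce a filtration of $M(W)$. Its $s$-th layer is $M(W^s)$ with degrees raised by $s$, where $W^s=\{w_2\cdots w_L: sw_2\cdots w_L\in W\}$.
\end{enumerate}
The first two are immediate. For the third, consider the map $F_s\to V^{\otimes(L-1)}$ that extracts the coefficient of $v_s$ in the first factor. It commutes with $D$, has kernel $F_{s-1}$, and sends $b_{sw_2\cdots w_L}$ to $b_{w_2\cdots w_L}$. Note that the condition $w_1\geq w_2$ becomes the bound $w_2\leq s$ on the new first letter.

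\begin{lemma}\label{lem:centered}
Let $0\leq n\leq L$. Suppose that $W$ is defined by one of the chains
\begin{equation*}
s\geq w_1\geq\cdots\geq w_n\qquad\text{or}\qquad s<w_1<\cdots<w_n,
\end{equation*}
together with any required or forbidden conditions $w_j\geq w_{j+1}$ having $j>n$. Then $M(W)$ is centered at
\begin{equation*}
ns/2+(L-n)\mu\qquad\text{or}\qquad n(s+a)/2+(L-n)\mu,
\end{equation*}
respectively.
\end{lemma}

\begin{proof}
No condition links the first $n$ letters to the rest, so $M(W)$ is a tensor product of two spaces. The first is the space of symmetric tensors in $(V_{\leq s})^{\otimes n}$ or the exterior power $\bigwedge^n(V/V_{\leq s})$, respectively. The second is a subquotient of $V^{\otimes(L-n)}$ formed from the subspaces $U_j$, which are $\sltwo$-submodules. Now add the centers.
\end{proof}

The set $W_I$ is not of this form, but it is close to such sets on both sides.

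\begin{proposition}\label{prop:window}
Let $a\geq 3$. For each $I$ there is a number $\alpha$ such that $M(W_I)$ rises until $\alpha$ and falls after $\alpha+a$.
\end{proposition}

\begin{proof}
Since $N\geq 2$, the words in $W_I$ begin with a weakly decreasing or a strictly increasing run of length at least $2$. Let $n$ be the full length of this run, which is determined by $I$. When $n=N$, ignore any mention of the condition $w_n\geq w_{n+1}$.

{\em Case 1: $w_1\geq\cdots\geq w_n$.} Drop the forbidden conditions $w_1\leq r'$ and $w_n\geq w_{n+1}$. By Lemma \ref{lem:centered} the resulting space is centered at
\begin{equation*}
\alpha:=nr/2+(N-n)\mu,
\end{equation*}
so $M(W_I)$ rises until $\alpha$ by (R2).

Next, start again from $W_I$ and drop only the required condition $w_{n-1}\geq w_n$. Filter the resulting space by the first letter $s$, where $r'<s\leq r$. By (R3) and Lemma \ref{lem:centered}, applied to the chain $s\geq w_2\geq\cdots\geq w_{n-1}$ of $n-2$ letters, the $s$-th layer is centered at
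\begin{equation*}
s+(n-2)s/2+(N-n+1)\mu\;\leq\;\alpha+\mu.
\end{equation*}
Every layer thus falls after $\alpha+a$, and so does $M(W_I)$ by (R1).

{\em Case 2: $w_1<\cdots<w_n$.} The roles of (R1) and (R2) are exchanged. Dropping the required conditions $w_1\leq r$ and $w_n\geq w_{n+1}$ gives a space centered at
\begin{equation*}
\beta:=n(r'+a)/2+(N-n)\mu,
\end{equation*}
so $M(W_I)$ falls after $\beta$. Dropping instead the forbidden condition $w_{n-1}\geq w_n$ gives a space whose $s$-th layer, for $r'<s\leq r$, is centered at
\begin{equation*}
s+(n-2)(s+a)/2+(N-n+1)\mu=n(s+a)/2+(N-n+1)\mu-a\;\geq\;\beta-a.
\end{equation*}
Hence $M(W_I)$ rises until $\alpha:=\beta-a$.
\end{proof}

\section{Positivity of the germs}\label{sec:germs}

Proposition \ref{prop:window} gives no information inside a window of length $a$. After dividing by $[a]_q$, none is needed.

\begin{lemma}\label{lem:division}
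Let $\sum_k f_kq^k=[a]_q\sum_k g_kq^k$ be polynomials. If $f_k\geq f_{k-1}$ for all $k\leq\alpha$, and $f_k\leq f_{k-1}$ for all $k>\alpha+a$, then $g_k\geq 0$ for all $k$.
\end{lemma}

\begin{proof}
Multiplying by $1-q$ gives $f_k-f_{k-1}=g_k-g_{k-a}$. If $k\leq\alpha$ then $g_k\geq g_{k-a}\geq g_{k-2a}\geq\cdots$. If $k>\alpha$ then $g_k\geq g_{k+a}\geq g_{k+2a}\geq\cdots$. Both sequences are eventually zero.
\end{proof}

\begin{theorem}\label{thm:germs}
For every $c$ coprime to $a$ we have $(S_c)_q/[a]_q\in\NN[q]$.
\end{theorem}

\begin{proof}
When $a=2$ the only non-empty slice is $S_1=\{0,1\}$, and the quotient is $1$. Let $a\geq 3$. The coefficient of $q^k$ in $f_I$ is $\dim M(W_I)_k$. So Propositions \ref{prop:divisible} and \ref{prop:window} allow us to apply Lemma \ref{lem:division}, which gives $f_I/[a]_q\in\NN[q]$ for every $I$. Now use \eqref{eq:split}.
\end{proof}

This is Conjecture 8.4 of \cite{armstrong}.

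\section{Johnson statistics}\label{sec:johnson}

A {\em tile} is a translate $a\y+S_c$ with $\y\in\L$. Equivalently, we obtain a tile by fixing all of the quotients $\lfloor x_j/a\rfloor$ and confining $|\x|$ to an interval $(e',e]$ between consecutive integers coprime to $a$. The tiles partition $\L$. No tile is cut by an inequality $x_j\geq 0$ or $x_j<a$, or by an inequality $|\x|\leq b$ with $\gcd(a,b)=1$.

\begin{lemma}\label{lem:tiles}
For a periodic function $\Jsf:\R\to\ZZ$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Jsf$ is a Johnson statistic.
\item[(ii)] $(X)_\Jsf=(X)_q/[a]_q$ for every slice $X$.
\item[(iii)] $(X)_\Jsf=(X)_q/[a]_q$ for every finite union of tiles $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta(X)=(X)_\Jsf-(X)_q/[a]_q$. This is additive on disjoint unions, and periodicity gives $\delta(a\y+X)=q^{a\Tsf(\y)}\delta(X)$. So (ii) implies (iii). The partial sums $x_j+\cdots+x_N$ identify $b\Delta$ with the partitions in an $N\times b$ rectangle, and hence $(b\Delta)_q=\sqbinom{N+b}{N}_q$. Thus (i) says that $\delta(b\Delta)=0$ for all $b\geq 1$ coprime to $a$. Now $b\Delta$ is the disjoint union of $S_b$ and finitely many translates $a\y+S_c$ with $c<b$. Therefore (iii) implies (i), and (i) implies (ii) by induction on $b$.
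\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:germs} we can write $(S_c)_q=\sum_{i=1}^{p}q^{k_i}[a]_q$ with integers $k_i\geq 0$. Each summand contains exactly one exponent divisible by $a$, so $\R\cap S_c$ has exactly $p$ points. Give these points the values $k_1,\ldots,k_p$, in any order. Doing this for all $c$ defines $\Jsf$ on $\R\cap\Box$. That set is a system of coset representatives for $\R/a\L$, so $\Jsf$ has a unique periodic extension to $\R$. The extension satisfies Lemma \ref{lem:tiles}(ii).
\end{proof}

In particular, if $1\leq b<c$ are both coprime to $a$, then
\begin{equation*}
\Cat(a,c)_q-\Cat(a,b)_q=(c\Delta\setminus b\Delta)_\Jsf\in\NN[q].
\end{equation*}
This proves Conjecture 1.1 of \cite{armstrong}.

We turn to the formulas. Fix an integer $b$ coprime to $a$ and introduce the extra coordinate $x_0=b-|\x|$. For $0\leq i\leq N$, the cone of $b\Delta$ at its $i$-th vertex and the box at that vertex are
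\begin{equation*}
K_b^i=\{\x\in\L: x_j\geq 0\text{ for }j\neq i\},\qquad
\Box_b^i=\{\x\in\L: 0\leq x_j<a\text{ for }j\neq i\},
\end{equation*}
where $j$ ranges over $0,\ldots,N$. Thus $\Box_b^0=\Box$. The cone is tiled by translates of the box, and raising $x_j$ by $a$ at the expense of $x_i$ changes $\Jsf$ by $a(j-i)$. As always in Brion's theorem, a sum over a cone stands for the rational function obtained by summing the geometric series. That is,
\begin{equation}\label{eq:cone}
(K_b^i)_\Jsf=\frac{(\Box_b^i)_\Jsf}{\prod_{j\neq i}(1-q^{a(j-i)})}.
\end{equation}

\begin{theorem}[Armstrong]\label{thm:formulas}
Let $\Jsf$ be any Johnson statistic and let $\gcd(a,b)=1$.
\begin{enumerate}
\item[(a)] If $b\geq 1$ then
\begin{equation*}
\Cat(a,b)_q=\sum_{\x\in\R\cap\Box}q^{\Jsf(\x)}\sqbinom{N+\lfloor(b-|\x|)/a\rfloor}{N}_{q^a},
\end{equation*}
where terms with $|\x|>b$ are zero.
\item[(b)] For $0\leq i\leq N$ we have
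\begin{equation*}
(\Box_b^i)_\Jsf=\frac{q^{bi-N\binom{i+1}{2}}}{[a]_q}\prod_{k=1}^{i}[a]_{q^k}\prod_{k=1}^{N-i}[a]_{q^k}.
\end{equation*}
In particular, $(\Box)_\Jsf=[a]_{q^2}[a]_{q^3}\cdots[a]_{q^{a-1}}$.
\item[(c)] If $b\geq 1$ then $\sum_{i=0}^{N}(K_b^i)_\Jsf=\Cat(a,b)_q=(b\Delta)_\Jsf$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $\x\in\Box$, the point $\x+a\y$ lies in $b\Delta$ exactly when $\y\in\NN^N$ and $|\y|\leq\lfloor(b-|\x|)/a\rfloor$. Sum $q^{\Jsf(\x)+a\Tsf(\y)}$ over these $\y$, and then over $\x\in\R\cap\Box$.

(b) The condition $0\leq x_0<a$ says that $b-a<|\x|\leq b$, so $\Box_b^i$ is a finite union of tiles. Since $\Tsf(\x)=bi+\sum_{j\neq i}(j-i)x_j$, Lemma \ref{lem:tiles} gives
\begin{equation}\label{eq:box}
(\Box_b^i)_\Jsf=\frac{(\Box_b^i)_q}{[a]_q}=\frac{q^{bi}}{[a]_q}\prod_{j\neq i}[a]_{q^{j-i}}.
\end{equation}
Now substitute $[a]_{q^{-k}}=q^{-Nk}[a]_{q^k}$.

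(c) Equations \eqref{eq:cone} and \eqref{eq:box} give $[a]_q(K_b^i)_\Jsf=q^{bi}/\prod_{j\neq i}(1-q^{j-i})$. The sum of these over $i$ is the coefficient of $t^b$ on the right side of the partial fraction expansion
\begin{equation*}
\prod_{j=0}^{N}\frac{1}{1-tq^j}=\sum_{i=0}^{N}\frac{1}{1-tq^i}\prod_{j\neq i}\frac{1}{1-q^{j-i}}.
\end{equation*}
The coefficient of $t^b$ on the left side is $(b\Delta)_q=[a]_q\Cat(a,b)_q$.
\end{proof}

\section{Further questions}

Lemma \ref{lem:tiles} describes all Johnson statistics: on each slice the multiset of values is forced, and its assignment to points is free. Our proof does not single out one assignment. It would be interesting to have a direct rule, perhaps in terms of the words in $W_I$.

Theorem \ref{thm:germs} shows that every slice can be partitioned into sets of $a$ points with consecutive tilted heights, which is Conjecture 9.2 of \cite{armstrong}. Conjecture 10.2 of that paper asks for these sets to be chains in the tilted partial order. Our argument only compares dimensions, and it leaves that conjecture open. We also have not addressed the versions for non-coprime parameters or for other Weyl groups.

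\end{document}
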